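\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\MR}{\mathcal M}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vz}{\mathbf z}
\newcommand{\ve}{\mathbf e}
\newcommand{\vo}{\mathbf 0}

\begin{document}
\title{\bf Positive least energy solutions for the cooperative
$k$-coupled critical Schr\"odinger system:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Yin and Zou that the system
\[
-\Delta u_i+\la_iu_i=\mu_iu_i^{2^*-1}
+\sum_{j\ne i}\beta_{ij}u_i^{\frac{2^*}{2}-1}u_j^{\frac{2^*}{2}},
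\qquad u_i\in H_0^1(\om),\quad i=1,\dots,k,
\]
on a smooth bounded domain $\om\subset\R^N$, $N\ge5$, has a positive least
energy solution for all $-\la_1(\om)<\la_i<0$, $\mu_i>0$ and
$\beta_{ij}=\beta_{ji}>0$. The solution minimizes a single quotient, whose
denominator is the $L^{2^*/2}$ norm of a function homogeneous of degree two.
In this form the triangle inequality replaces the Br\'ezis--Lieb lemma.
The proof needs no limit system, no induction on $k$ and no Palais--Smale
sequence, and it does not assume the scalar Br\'ezis--Nirenberg theorem.

\medskip
\noindent{\it Key words:} Coupled Schr\"odinger system; Critical exponent;
Least energy solution; Direct minimization.
\end{abstract}

\section{Introduction}

Let $\om\subset\R^N$ be a smooth bounded domain, and let $\la_1(\om)$ be its
first Dirichlet eigenvalue. This note concerns the system
\begin{equation}\label{problem}
\left\{
\begin{aligned}
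&-\Delta u_i+\la_iu_i=\mu_iu_i^{2p-1}
 +\sum_{j\ne i}\beta_{ij}u_i^{p-1}u_j^{p}\quad\hbox{in }\om,\\
&u_i>0\ \hbox{ in }\om,\qquad u_i=0\ \hbox{ on }\partial\om,
 \qquad i=1,\dots,k,
\end{aligned}
\right.
\end{equation}
with the critical exponent $2p=2^*=\frac{2N}{N-2}$. Systems of this form
describe standing waves in nonlinear optics and in mixtures of Bose--Einstein
condensates \cite{AA,Ti}. The coupling is called cooperative if all
$\beta_{ij}$ are positive.

For $k=1$, Br\'ezis and Nirenberg \cite{BN} solved \eqref{problem} when
$N\ge4$ and $-\la_1(\om)<\la_1<0$. Chen and Zou treated two equations, for
$N=4$ in \cite{CZ1} and for $N\ge5$ in \cite{CZ2}. Yin and Zou \cite{YZ}
settled the cooperative case for $N\ge5$ and every $k$. They first solve a
limit system in $\R^N$ by subcritical approximation, symmetrization and
blow-up. They then compare a mountain pass level with the levels of that system
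and of all subsystems, by induction on $k$, and analyze a Palais--Smale
sequence.

Tavares, You and Zou \cite[Theorem 1.3(1)]{TYZ} gave a more direct proof. They
obtain a ground state from their minimization theorem for systems with grouped
components, which again uses limit systems, and they exclude zero components by
the reasoning of Oliveira and Tavares \cite{OT}. A nonzero solution, possibly
with zero components, is also provided by the theory of critical systems with
homogeneous nonlinearities; see \cite{MS,ADM,BM} and \cite[Theorem 1.3]{Gl}.
Our aim is a proof that uses none of these existence results and avoids the
technical work behind them.

Put $\beta_{ii}=\mu_i$. We write $|\cdot|$ for the Euclidean norm and
$\|\cdot\|_q$ for the $L^q$ norm, and we equip $H=(H^1_0(\om))^k$ with the norm
$\|\vu\|^2=\sum_i\|\nabla u_i\|_2^2$. For $t\in\R^k$ and $\vu\in H$ let
\begin{gather*}
f(t)=\Big(\sum_{i,j=1}^k\beta_{ij}|t_i|^p|t_j|^p\Big)^{1/p},\\
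G(\vu)=\|f(\vu)\|_p,\qquad
Q(\vu)=\|\vu\|^2+\sum_{i=1}^k\la_i\|u_i\|_2^2 .
\end{gather*}
All three are homogeneous of degree two. The energy of \eqref{problem} is the
$C^1$ functional
\[
E(\vu)=\frac12Q(\vu)-\frac1{2p}G(\vu)^p .
\]
A critical point of $E$ is \emph{nontrivial} if none of its components vanishes
identically. It is a \emph{least energy solution} if, in addition, it minimizes
$E$ among nontrivial critical points. All nontrivial critical points lie in
\[
\MR=\{\vu\in H:\ u_i\not\equiv0,\ E'(\vu)(0,\dots,u_i,\dots,0)=0
\ \hbox{ for } i=1,\dots,k\}.
\]
Set
\[
B=\inf_{\MR}E,\qquad
m=\inf_{\vu\in H\setminus\{\vo\}}\frac{Q(\vu)}{G(\vu)} .
\]
The following is the main theorem of Yin and Zou \cite[Theorem 1.4]{YZ},
together with the value of $B$.

\begin{theorem}\label{main}
Let $N\ge5$ and $k\ge1$. Let $-\la_1(\om)<\la_i<0$, $\mu_i>0$ and
$\beta_{ij}=\beta_{ji}>0$ for all $i,j$. Then \eqref{problem} has a positive
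least energy solution $\vz$, and
\[
E(\vz)=B=\frac1N\,m^{N/2}.
\]
Moreover, $\vz$ minimizes $E$ among all nonzero critical points.
\end{theorem}

\begin{remark}\label{credit}\quad
\begin{itemize}
\item[(1)] Existence proofs at the critical exponent usually have two technical
parts. One is the analysis of a weakly convergent sequence, by the
Br\'ezis--Lieb lemma \cite{BL} and a version of it for the coupling terms, or
by concentration-compactness. We use only the inequality
\[
f(a+b)\le f(a)+f(b)+C|a||b|
\]
and the triangle inequality in $L^p$. Minimizing sequences then converge
strongly by one chain of inequalities, with no cases and no almost everywhere
convergence. The other part is the expansion of a bubble multiplied by a
cut-off function. We subtract a constant from the bubble instead, so that two
of the three norms are controlled by monotonicity and the third by the mean
value theorem.

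\item[(2)] Several of the ideas are known. Minimizing a quotient below the
Sobolev threshold is the scheme of \cite{BN}, where the test function argument
is credited to Aubin and the attainment lemma to Lieb. For the vector threshold
\eqref{vector}, and for test functions pointing in a maximizing direction, see
\cite{MS,ADM,BM,Gl}. Bubbles lowered by a constant appear, for example, in
\cite{FG}. The comparison of $s^p$ with $s^2$ in Step~2 below is the mechanism
of \cite{CZ2,Ma,OT,YZ}. We apply it directly to a minimizer for the full
system, so no subsystem has to be solved first.
\end{itemize}
\end{remark}

The strict ordering of energies in \cite[Theorem 1.5]{YZ} comes out as a
consequence. For $\emptyset\ne I\subset\{1,\dots,k\}$, let $B_I$ be the infimum
of $E$ over the critical points whose nonzero components are exactly those
indexed by $I$.

\begin{theorem}\label{order}
Under the assumptions of Theorem \ref{main}, $B_J<B_I$ whenever
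$\emptyset\ne I\subsetneq J\subset\{1,\dots,k\}$. In particular,
$\min_{|I|=\tau}B_I$ is strictly decreasing in $\tau$.
\end{theorem}

Section \ref{prelim} contains two lemmas, and Section \ref{proofs} proves the
theorems. The results quoted in the proofs are the sharp Sobolev inequality,
Rellich's theorem and the strong maximum principle.

\section{Preliminaries}\label{prelim}

The assumptions of Theorem \ref{main} are in force from now on. Thus $1<p<2$,
and $Q^{1/2}$ is an equivalent Hilbert norm on $H$. By \cite{Au,Ta}, the sharp
Sobolev inequality $S\|w\|_{2p}^2\le\|\nabla w\|_2^2$ in $D^{1,2}(\R^N)$ is an
equality for
\[
U(x)=c_N(1+|x|^2)^{-\frac{N-2}{2}} .
\]
We fix $c_N>0$ so that $\|U\|_{2p}=1$, and hence $\|\nabla U\|_2^2=S$.

Let $\kappa=\max_{|t|=1}f(t)$. Since $f(t)\le\kappa|t|^2$, every $\vu\in H$
satisfies
\begin{equation}\label{vector}
G(\vu)\le\kappa\Big\|\sum_iu_i^2\Big\|_p
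\le\kappa\sum_i\|u_i\|_{2p}^2\le\frac{\kappa}{S}\|\vu\|^2 .
\end{equation}
In particular $m>0$.

\begin{lemma}\label{gap}
We have $m\kappa<S$.
\end{lemma}

\begin{proof}
For $R\ge1$, let $\delta_R\le c_NR^{2-N}$ be the value of $U$ on $\{|x|=R\}$,
and put
\[
V_R=(U-\delta_R)^+ .
\]
Then $V_R=0$ for $|x|\ge R$, $\|\nabla V_R\|_2^2\le S$, and $V_1\le V_R\le U$.
Since $U-V_R\le\delta_R$, the mean value theorem gives
$U^{2p}-V_R^{2p}\le2p\,\delta_RU^{2p-1}$. The function $U^{2p-1}$ decays like
$|x|^{-N-2}$, so it is integrable. As $\|V_R\|_{2p}\le1$, we obtain
\[
\|V_R\|_{2p}^2\ge\|V_R\|_{2p}^{2p}\ge1-CR^{2-N},\qquad C=C(N).
\]

After a translation, $\om$ contains a ball $\{|x|\le\rho\}$. The function
\[
w(x)=(R/\rho)^{\frac{N-2}{2}}V_R(Rx/\rho)
\]
lies in $H_0^1(\om)$. It has the same Dirichlet integral and the same $L^{2p}$
norm as $V_R$, and $\|w\|_2=(\rho/R)\|V_R\|_2$. Choose a unit vector
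$\ve\in\R^k$ with $f(\ve)=\kappa$, and let
$c=\rho^2\|V_1\|_2^2\min_i|\la_i|>0$. All $\la_i$ are negative, so
\[
m\kappa\,(1-CR^{2-N})\le m\,G(w\ve)\le Q(w\ve)\le S-cR^{-2}.
\]
Since $N-2>2$, taking $R$ large gives $m\kappa<S$.
\end{proof}

\begin{lemma}\label{triangle}
If $\vu\in H$ and $\vv_n\rightharpoonup\vo$ in $H$, then
\[
G(\vu+\vv_n)\le G(\vu)+G(\vv_n)+o(1).
\]
\end{lemma}

\begin{proof}
The function $f^p$ is of class $C^1$ and positive away from the origin, and $f$
is homogeneous of degree two. Hence $f\in C^1(\R^k)$ and
$|\nabla f(t)|\le L|t|$ for some $L$. If $|b|\le|a|$, the mean value theorem
gives $f(a+b)\le f(a)+2L|a||b|$. By symmetry, and because $f\ge0$,
\[
f(a+b)\le f(a)+f(b)+2L|a||b|\qquad\hbox{for all }a,b\in\R^k .
\]
The triangle inequality in $L^p(\om)$ now yields
\[
G(\vu+\vv_n)\le G(\vu)+G(\vv_n)
+2L\Big(\int_\om|\vu|^p|\vv_n|^p\Big)^{1/p}.
\]
The functions $|\vv_n|^p$ are bounded in $L^2(\om)$ by Sobolev's inequality,
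and they tend to $0$ in $L^1(\om)$ by Rellich's theorem. So they tend to $0$
weakly in $L^2(\om)$. Since $|\vu|^p\in L^2(\om)$, the last integral tends
to $0$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{order}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1} (\emph{$m$ is attained}).
Take $\vu_n\in H$ with $G(\vu_n)=1$ and $Q(\vu_n)\to m$. This sequence is
bounded, so along a subsequence $\vu_n=\vu+\vv_n$, where
$\vv_n\rightharpoonup\vo$ in $H$ and $\vv_n\to\vo$ in $L^2$. We expand the
quadratic form $Q$, apply Lemma \ref{triangle}, and then use $mG\le Q$ and
\eqref{vector}:
\begin{align*}
Q(\vu)+\|\vv_n\|^2&=Q(\vu_n)+o(1)=m\,G(\vu_n)+o(1)\\
&\le m\,G(\vu)+m\,G(\vv_n)+o(1)\\
&\le Q(\vu)+\frac{m\kappa}{S}\|\vv_n\|^2+o(1).
\end{align*}
By Lemma \ref{gap}, $\|\vv_n\|\to0$. Hence $G(\vu)=1$ and $Q(\vu)=m$. Replacing
each $u_i$ by $|u_i|$ changes neither $G$ nor $Q$, so we may take $u_i\ge0$.

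\medskip\noindent
\textbf{Step 2} (\emph{a minimizer has no zero component}).
Suppose that $u_i\equiv0$, and choose $j$ with $u_j\not\equiv0$. For $s>0$, let
$\vu^s$ be $\vu$ with its $i$th component replaced by $su_j$. Then
$Q(\vu^s)=m+O(s^2)$, and therefore, as $s\to0$,
\[
1+2\beta_{ij}s^p\int_\om|u_j|^{2p}\le G(\vu^s)^p
\le\Big(\frac{Q(\vu^s)}{m}\Big)^p=1+O(s^2).
\]
This is impossible, because $\beta_{ij}>0$ and $p<2$.

\medskip\noindent
\textbf{Step 3} (\emph{a multiple of $\vu$ is the required solution}).
Put $\vz=m^{(N-2)/4}\vu$, so that $G(\vz)^{p-1}=m$. The functional $Q-mG$ is
nonnegative on $H$, is differentiable away from $\vo$, and vanishes at $\vz$.
Thus
\[
2E'(\vz)=Q'(\vz)-G(\vz)^{p-1}G'(\vz)=(Q-mG)'(\vz)=0,
\]
and $\vz\in\MR$ by Step 2. In the weak sense,
\[
-\Delta z_i=|\la_i|z_i+\sum_{j=1}^k\beta_{ij}z_i^{p-1}z_j^p\ge0 .
\]
By the strong maximum principle \cite[Theorem 8.19]{GT}, a nonnegative weakly
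superharmonic $H^1$ function on a domain is either zero or locally bounded
below by positive constants. So $z_i>0$ in $\om$ for every $i$, and $\vz$
solves \eqref{problem}.

Finally, let $\vv\ne\vo$ satisfy $E'(\vv)\vv=0$, that is, $Q(\vv)=G(\vv)^p$.
This covers every element of $\MR$ and every nonzero critical point. Then
$G(\vv)^{p-1}\ge m$. Since $\frac12-\frac1{2p}=\frac1N$ and
$\frac{p}{p-1}=\frac N2$,
\[
E(\vv)=\frac1N\,G(\vv)^p\ge\frac1N\,m^{N/2},
\]
with equality for $\vv=\vz$. This proves the theorem.
\end{proof}

\begin{remark}
The solution is classical, by the usual argument. The Br\'ezis--Kato lemma
\cite[Lemma B.3]{St} states that if $w\in H_0^1(\om)$ solves $-\Delta w=aw$
with $a\in L^{N/2}(\om)$, then $w\in L^q(\om)$ for all $q<\infty$. It applies
to $w=\sum_iz_i$, for which $0\le a\le C(1+w^{2p-2})$. The $L^q$ and Schauder
estimates for each equation then give $z_i\in C^2(\overline\om)$.
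\end{remark}

\begin{proof}[Proof of Theorem \ref{order}]
Let $m_I$ be the infimum of $Q/G$ over the nonzero $\vu\in H$ with $u_i\equiv0$
for $i\notin I$. The preceding proof, applied to the equations indexed by $I$,
shows that $m_I$ is attained and that $B_I=\frac1Nm_I^{N/2}$. If
$I\subsetneq J$, then $m_J\le m_I$. In case of equality, a minimizer for $m_I$
would be a minimizer for $m_J$ that vanishes in a component indexed by
$J\setminus I$, contrary to Step 2. Hence $B_J<B_I$. The last assertion follows
by adding one index to a set $I$ that realizes $\min_{|I|=\tau}B_I$.
\end{proof}

\end{document}
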